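\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teo*}{Theorem}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\res}{\mathrm{R}}

\title{Albanese base change for incomplete varieties by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Achter, Casalaina-Martin and Vial makes two assertions about the Albanese variety of a geometrically connected and geometrically reduced scheme of finite type over a field. The first is that it commutes with separable field extensions. The second is that, for a purely inseparable extension $L/K$, it is the $L/K$-image of the Albanese variety over $L$. We give a short proof of the first assertion by flat descent, with no compactifications, alterations or Picard schemes. The same proof gives base change to every geometrically reduced base scheme. We show that the second assertion is false, and that it becomes true after dividing the $L/K$-image by an explicit infinitesimal subgroup.
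\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a geometrically connected and geometrically reduced scheme of finite type over a field $K$. An \emph{Albanese morphism} for $V$ is a morphism
\[
a:V\longrightarrow \alb^1_{V/K}
\]
to a torsor under an abelian variety $\alb_{V/K}$, through which every morphism from $V$ to a torsor under an abelian variety factors uniquely. Its existence goes back to Serre \cite{Ser}. For each field extension $L/K$ there is a comparison homomorphism
\[
\beta:\alb_{V_L/L}\longrightarrow(\alb_{V/K})_L .
\]
When $V$ is proper, Grothendieck \cite{FGA} and Conrad \cite{ConMO} used the Picard scheme to show that $\beta$ is an isomorphism. For incomplete $V$ it need not be.

The main theorem of Achter, Casalaina-Martin and Vial \cite{ACMV} addresses the incomplete case in two parts. Their Theorem A says that $\beta$ is an isomorphism if $L/K$ is separable. Their Theorem B says that, if $L/K$ is purely inseparable, then $\alb_{V/K}$ is isomorphic to Chow's image $\im_{L/K}\alb_{V_L/L}$. The purpose of this paper is to give a simple proof of the first part in full generality. We do not prove the second part as stated, because it is false:

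\begin{exa}[The Albanese need not be the $L/K$-image]\label{E:intro}
Let $K=\mathbb F_p(t)$ and $L=K(t^{1/p})$, and let $E/K$ be an elliptic curve with $j$-invariant $t$. Following Raynaud, consider the Weil restriction $G=\res_{L/K}(E_L)$, a smooth connected $K$-group. We check in Proposition~\ref{P:counter} that
\[
\im_{L/K}\alb_{G_L/L}\cong E,\qquad\text{whereas}\qquad \alb_{G/K}\cong E^{(p)}.
\]
These curves have $j$-invariants $t$ and $t^p$, so they are not isomorphic over any extension of $K$.
\end{exa}

In this example the two abelian varieties differ by a Frobenius kernel. In general they differ by an infinitesimal group, which can be written down:

\begin{teo*}
Let $V$ be a geometrically connected and geometrically reduced scheme of finite type over a field $K$.
\begin{itemize}
\item[\bf(A)] (Theorem~\ref{T:A}) For every separable extension $L/K$, algebraic or not, $a_L$ is an Albanese morphism for $V_L$. In particular, $\alb_{V_L/L}\cong(\alb_{V/K})_L$.
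\item[\bf(B$'$)] (Theorem~\ref{T:B}) For every purely inseparable extension $L/K$,
\[
\alb_{V/K}\cong(\im_{L/K}\alb_{V_L/L})/N,
\]
where $N$ is the infinitesimal subgroup scheme generated by the descent cocycle \eqref{E:c}.
\end{itemize}
\end{teo*}

The proof of Theorem A runs as follows. Adding up points gives a morphism $V^{2n+1}\to\alb^1_{V/K}$, which for large $n$ is a covering in the flat topology. So a morphism $f$ factors through $a$ exactly when the corresponding sum of values of $f$ is constant on the fibers of this covering. When $f$ moves in a family, this is a closed condition on the parameter. By Weil restriction it holds at the closed points with separable residue field, and these are dense if the parameter space is geometrically reduced.

Since the argument concerns families, it also gives the following.

\begin{teoC}[Theorem~\ref{T:C}]
Let $V$ be as above, and let $S$ be any geometrically reduced $K$-scheme. Every $S$-morphism from $V_S$ to a torsor under an abelian scheme over $S$ factors uniquely through $a_S$.
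\end{teoC}

This contains \cite[Thm.~C]{ACMV}, where $S$ is an inverse limit of smooth $K$-schemes.

\medskip
Cases of Theorem A were proved by Wittenberg \cite[Cor.~A.5]{Wit}, for open subschemes of smooth proper varieties, and by Mochizuki \cite[Prop.~A.3(i)]{Moc}, for algebraic extensions of perfect fields. The argument in \cite{ACMV} reduces to the proper case by Nagata compactification and de Jong's alterations. As alterations become smooth only over an inseparable extension, that argument relies on Theorem B of \cite{ACMV}, and so it is affected by Example~\ref{E:intro}. Schr\"oer \cite[Thm.~6.1]{Sch} gave an independent proof for separated $V$, by studying the Picard schemes of all compactifications of $V$. His theorem also covers algebraic spaces and certain non-reduced schemes, which we do not treat. Our proof makes no reduction to the proper case and needs no separatedness. The only property of the Albanese morphism it uses is the universal property over $K$.

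The individual ingredients are classical. Sum maps and generating morphisms are basic to Serre's treatment \cite{Ser}, and Lemma~\ref{L:cover} adapts the usual construction of the subgroup generated by a subvariety \cite[Exp.~VI$_{\mathrm B}$, \S7]{SGA3}. The Weil restriction argument of Lemma~\ref{L:finite} is the one in \cite[Lem.~4.2]{ACMV}. Handling a separable extension by spreading out and specializing is a familiar device for algebraic groups; see \cite[Prop.~1.1.9]{CGP} and \cite[Lem.~2.3]{Tot}.

On the inseparable side, the failure of base change for Raynaud's groups is known \cite[Ex.~4.2.7]{Bri}; see also \cite[Introduction]{Tot} and \cite[\S1]{Lau}. We have not seen it pointed out that this contradicts \cite[Thm.~B]{ACMV}. The weaker statement that $\beta$ is a purely inseparable isogeny is true, and we recover it in Theorem~\ref{T:B}. Versions of it appear in \cite[\S1]{Lau}, \cite[Thm.~6.1]{Sch} and \cite[Prop.~3.3]{Ste}, and we use Frobenius much as the last of these does.

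\section{Albanese varieties}

Throughout, $V$ is a geometrically connected (in particular, nonempty) and geometrically reduced scheme of finite type over a field $K$. Unadorned products are over $K$.

\subsection{Albanese data}
We fix an Albanese morphism $a:V\to T$, and abbreviate
\[
A=\alb_{V/K},\qquad T=\alb^1_{V/K}.
\]
The existence of $a$ is presupposed by the statements above. It is Serre's theorem \cite{Ser}; see \cite[Thm.~A.1]{Wit} for arbitrary fields and \cite[Thm.~1.2]{ACMV} for the present hypotheses on $V$.

We use two standard facts about torsors under abelian varieties over a field. First, an fppf sheaf torsor is represented by a projective scheme, since it is trivial over a finite extension and descent of projective schemes along finite field extensions is effective. Second, every morphism $g:P\to P'$ between torsors under abelian varieties $B$ and $B'$ is equivariant for a unique homomorphism $\phi:B\to B'$. This follows by descent from the fact that a morphism of abelian varieties is a homomorphism followed by a translation \cite[\S4, Cor.~1]{Mum}.

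In particular, if $v\in V(K)$, then $a(v)$ identifies $T$ with $A$, and $a$ becomes initial among pointed morphisms from $(V,v)$ to abelian varieties. So the pointed form of Theorem A follows from the form for torsors.

\subsection{Sums of points}
Let $S$ be a $K$-scheme, $P$ a torsor under an abelian scheme $B/S$, and $f:V_S\to P$ an $S$-morphism. The difference of two points of $P$ is a point of $B$, so for $n\ge1$ we can define
\begin{align*}
\delta_n(f)&:(V^{2n})_S\to B, &(x_1,y_1,\dots,x_n,y_n)&\mapsto\textstyle\sum_i\big(f(x_i)-f(y_i)\big),\\
\sigma_n(f)&:(V^{2n+1})_S\to P, &(x_0,x_1,y_1,\dots,x_n,y_n)&\mapsto f(x_0)+\textstyle\sum_i\big(f(x_i)-f(y_i)\big).
\end{align*}
The restriction of $\sigma_n(f)$ to the diagonal copy of $V_S$ is $f$. If $S$ is the spectrum of a field, and $g$ and $\phi$ are as above, then
\begin{equation}\label{E:nat}
\delta_n(g\circ f)=\phi\circ\delta_n(f),\qquad \sigma_n(g\circ f)=g\circ\sigma_n(f).
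\end{equation}

\begin{lem}\label{L:cover}
There is an $n$ such that $\delta_n(a):V^{2n}\to A$ is surjective, and $\sigma_n(a):V^{2n+1}\to T$ restricts to a faithfully flat morphism $W\to T$ on some open subscheme $W$.
\end{lem}

\begin{proof}
Let $Z_m\subseteq A$ be the scheme-theoretic image of $\delta_m(a)$. Its formation commutes with field extension, and it is geometrically connected and geometrically reduced because $V^{2m}$ is.

We first show that some $Z_m$ is an abelian subvariety. This can be checked over $\overline K$, where we have $0\in Z_m=-Z_m$ and $Z_l+Z_m\subseteq Z_{l+m}$. Among the irreducible closed sets that contain $0$ and lie in some $Z_m$, choose one, $H\subseteq Z_m$, of largest dimension. Let $C$ be an irreducible closed subset of some $Z_l$, and let $x\in C(\overline K)$. The closure of $H+(C-x)$ is irreducible, contains $H$, and lies in $Z_{m+2l}$. It therefore equals $H$, and so $C-x\subseteq H$. Taking $C=H$ shows that $H$ is a subgroup. Taking for $C$ the components of $Z_1$ shows that $Z_1$ lies in finitely many cosets of $H$. As $Z_1$ is connected and contains $0$, it lies in $H$. Hence $Z_m=H$.

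Now work over $K$, and let $\pi:T\to T/Z_m$ be the quotient, which is a torsor under $A/Z_m$. The two pull-backs of $\pi\circ a$ to $V\times V$ agree, so $\pi\circ a$ factors through a $K$-point by descent along $V\to\spec K$. By uniqueness in the universal property of $a$, the surjection $\pi$ is constant. Thus $Z_m=A$.

By generic flatness there is a dense open $U\subseteq A$ over which $\delta_m(a)$ is faithfully flat. Let $W_0$ be its preimage. Addition $U\times U\to A$ is flat, and it is surjective because $U$ meets $\alpha-U$ for every geometric point $\alpha$ of $A$. So $\delta_{2m}(a):W_0\times W_0\to A$ is faithfully flat. The morphism $V\times A\to T$ given by $(x,\alpha)\mapsto a(x)+\alpha$ is also faithfully flat, being an isomorphism $V\times A\cong V\times T$ followed by the projection. Take $n=2m$ and $W=V\times W_0\times W_0$.
\end{proof}

Fix such an $n$, and put
\[
X=V^{2n+1},\qquad \sigma=\sigma_n(a):X\to T,\qquad Y=X\times_TX .
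\]

\begin{cor}\label{C:descent}
Let $S$ be a $K$-scheme, and let $F:X_S\to P$ be a morphism of $S$-schemes whose two pull-backs to $Y_S$ agree. Then $F=g\circ\sigma_S$ for a unique $S$-morphism $g:T_S\to P$.
\end{cor}

\begin{proof}
By faithfully flat descent of morphisms \cite[\S6.1, Thm.~6]{BLR}, there is a unique $g$ such that $F=g\circ\sigma_S$ on $W_S$. By the hypothesis on $F$, the morphisms $F$ and $g\circ\sigma_S$ then agree after pull-back along the faithfully flat projection $(X\times_TW)_S\to X_S$. So they are equal.
\end{proof}

\section{Base change for Albanese varieties}

Let $L/K$ be a field extension, and let $a'$ be the Albanese morphism of $V_L$. Then $a_L=\beta^1\circ a'$ for a unique morphism $\beta^1:\alb^1_{V_L/L}\to T_L$, and $\beta$ is the homomorphism for which $\beta^1$ is equivariant. If $a_L$ is itself an Albanese morphism, then $\beta^1$ and $\beta$ are isomorphisms. For finite separable extensions this is formal.

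\begin{lem}\label{L:finite}
If $k/K$ is finite and separable, then $a_k$ is an Albanese morphism.
\end{lem}

\begin{proof}
Let $P$ be a torsor under an abelian variety $B$ over $k$. The Weil restrictions of these projective schemes exist \cite[\S7.6, Thm.~4]{BLR}. Over a separable closure of $K$ they become the products of the conjugates of $P$ and of $B$, so $\res_{k/K}P$ is a torsor under the abelian variety $\res_{k/K}B$. Composition with $a$ therefore gives a bijection
\[
\mor_k(T_k,P)=\mor_K(T,\res_{k/K}P)\xrightarrow{\ \sim\ }\mor_K(V,\res_{k/K}P)=\mor_k(V_k,P).\qedhere
\]
\end{proof}

A $K$-algebra $R$ is \emph{geometrically reduced} if $R\otimes_KM$ is reduced for every field extension $M/K$. This property passes to subalgebras. A field extension is \emph{separable} precisely when it is a geometrically reduced algebra. The next lemma lets us pass from finite separable extensions to such algebras.

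\begin{lem}\label{L:dense}
Let $S=\spec R$, where $R$ is a finitely generated and geometrically reduced $K$-algebra. Let $\Sigma$ be the set of closed points of $S$ with residue field separable over $K$. Let $Z$ be any $K$-scheme and $P$ a separated $S$-scheme. Then two $S$-morphisms $Z_S\to P$ that agree on the fiber over each $s\in\Sigma$ are equal.
\end{lem}

\begin{proof}
The smooth locus of $S$ is dense, and in a smooth $K$-scheme the closed points with separable residue field are dense \cite[Tags 056V, 056U]{Stacks}. As $R$ is reduced, $R\to\prod_{s\in\Sigma}\kappa(s)$ is therefore injective. We may assume that $Z=\spec D$. Expanding in a $K$-basis of $D$ shows that
\[
D\otimes_KR\longrightarrow\prod_{s\in\Sigma}D\otimes_K\kappa(s)
\]
is injective as well. The equalizer of the two morphisms is a closed subscheme of $Z_S$ whose ideal lies in the kernel of this map.
\end{proof}

\section{Proof of Theorem A}

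Theorem A is the case $R=L$ of the following statement.

\begin{teo}[Separable base change]\label{T:A}
Let $R$ be a geometrically reduced $K$-algebra, let $S=\spec R$, and let $P$ be an $S$-scheme that is a torsor under an abelian scheme $B/S$. For every $S$-morphism $f:V_S\to P$ there is a unique $S$-morphism $g:T_S\to P$ with $f=g\circ a_S$.
\end{teo}

\begin{proof}
We begin with existence. The data $B$, $P$ and $f$ are of finite presentation, so they come from data of the same kind over a finitely generated $K$-subalgebra of $R$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. We may thus assume that $R$ is finitely generated.

Let $s\in\Sigma$. By Lemma~\ref{L:finite}, the fiber $f_s$ factors through $a_{\kappa(s)}$. By \eqref{E:nat}, the morphism $\sigma_n(f_s)$ then factors through $\sigma_{\kappa(s)}$. So the two pull-backs of $\sigma_n(f)$ to $Y_S$ agree over every $s\in\Sigma$, and by Lemma~\ref{L:dense} they are equal. Corollary~\ref{C:descent} now gives $g:T_S\to P$ with
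\[
\sigma_n(f)=g\circ\sigma_S .
\]
Restricting to the diagonal $V_S\to X_S$, we obtain $f=g\circ a_S$.

For uniqueness, let $R$ be arbitrary again, and suppose that $f=g\circ a_S$. For every $s\in S$ we have $g_s\circ\sigma_{\kappa(s)}=\sigma_n(f_s)$ by \eqref{E:nat}, and this determines $g_s$ by Corollary~\ref{C:descent}. The scheme $T_S$ is reduced, being smooth over $S$, and $P$ is separated over $S$. So the fibers $g_s$ determine $g$.
\end{proof}

\section{Purely inseparable extensions}

In this section $L/K$ is purely inseparable and, to avoid a trivial case, of characteristic $p>0$. We write $A'=\alb_{V_L/L}$, and $a'$ for the Albanese morphism of $V_L$. For a power $q$ of $p$, we write $F_q:B\to B^{(q)}$ for the relative Frobenius of an abelian variety $B$.

\subsection{$L/K$-images}
The \emph{$L/K$-image} of $A'$ is an abelian variety $I=\im_{L/K}A'$ over $K$, with a homomorphism $\lambda:A'\to I_L$, having the following property: for $B$ an abelian variety over $K$, every homomorphism $A'\to B_L$ equals $\psi_L\circ\lambda$ for a unique homomorphism $\psi:I\to B$. It exists by \cite[Thm.~4.1]{Con}. In particular, $\beta=\gamma_L\circ\lambda$ for a unique $\gamma:I\to A$.

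Put $h=\lambda\circ\delta_1(a'):(V\times V)_L\to I_L$, and view it as a point of $I$ with values in the $K$-scheme $(V\times V)_L$. The two projections $p_1,p_2:\spec(L\otimes_KL)\to\spec L$ give a $K$-morphism
\begin{equation}\label{E:c}
c=p_1^*h-p_2^*h:(V\times V)_{L\otimes_KL}\longrightarrow I .
\end{equation}
Let $N$ be the smallest closed $K$-subgroup scheme of $I$ through which $c$ factors. By faithfully flat descent, for any homomorphism $\psi:I\to B$ of abelian varieties over $K$,
\begin{equation}\label{E:crit}
\psi_L\circ h\text{ descends to }K\iff\psi\circ c=0\iff N\subseteq\ker\psi .
\end{equation}

\subsection{Proof of Theorem B$'$}

\begin{teo}[Purely inseparable base change]\label{T:B}
The homomorphism $\gamma$ induces an isomorphism $I/N\cong A$. The group scheme $N$ is infinitesimal, and it lies in $\ker F_q$ whenever $L^q\subseteq K$. Moreover, $\beta$ is a purely inseparable isogeny.
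\end{teo}

\begin{proof}
Let $\pi:I\to I/N$ be the quotient. By \eqref{E:nat} we have $\gamma_L\circ h=\delta_1(a)_L$. So \eqref{E:crit} gives $\gamma=\bar\gamma\circ\pi$ for some $\bar\gamma:I/N\to A$.

We construct an inverse. By \eqref{E:crit} again, $\pi_L\circ h=e_L$ for some $e:V\times V\to I/N$. The identity $e(x,y)+e(y,z)=e(x,z)$ holds over $L$, hence over $K$. Thus $e$ is a \v{C}ech cocycle for the fppf covering $V\to\spec K$. It defines a torsor $P$ under $I/N$, together with a morphism $f:V\to P$ such that $\delta_1(f)=e$. Factoring $f$ through $a$ yields a homomorphism $\phi:A\to I/N$ with $e=\phi\circ\delta_1(a)$. We now have
\[
\bar\gamma\circ\phi\circ\delta_1(a)=\delta_1(a),\qquad
(\phi\circ\gamma)_L\circ\lambda\circ\delta_1(a')=e_L=\pi_L\circ\lambda\circ\delta_1(a').
\]
By Lemma~\ref{L:cover}, applied to $V$ and to $V_L$, homomorphisms out of $A$ and $A'$ are determined by their compositions with $\delta_1(a)$ and $\delta_1(a')$, respectively. Hence $\bar\gamma\circ\phi=\mathrm{id}$ and $(\phi\circ\gamma)_L\circ\lambda=\pi_L\circ\lambda$. The universal property of $\lambda$ gives $\phi\circ\gamma=\pi$, so $\phi\circ\bar\gamma=\mathrm{id}$. This proves the first assertion.

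Choose a finite subextension $L_0/K$ of $L/K$ over which $A'$ and $h$ are defined, and let $q$ be any power of $p$ with $L_0^q\subseteq K$. Then $c$ comes from a morphism $c_0:(V\times V)_{L_0\otimes_KL_0}\to I$, which is zero modulo the kernel $J$ of the multiplication $L_0\otimes_KL_0\to L_0$. Every element of $J$ has $q$-th power zero. So $c_0$ pulls back to zero the $q$-th power of every local function on $I$ vanishing at the origin. These powers generate the ideal of $\ker F_q$, and so $N\subseteq\ker F_q$.

Finally, $(A')^{(q)}$ is defined over $K$, since $L_0^q\subseteq K$. Thus $F_q:A'\to(A')^{(q)}$ factors through $\lambda$, and $\ker\lambda$ is infinitesimal. Hence so is $\ker\beta=\lambda^{-1}(N_L)$. The homomorphism $\beta$ is surjective because $\beta\circ\delta_n(a')=\delta_n(a)_L$ is.
\end{proof}

\begin{rem}
The formula $\alb_{V/K}\cong\im_{L/K}\alb_{V_L/L}$ of \cite{ACMV} does hold if $\Gamma(V,\mathcal O_V)=K$. Indeed, $N$ is affine, so in that case $c$ factors through $\spec(L\otimes_KL)$. Since $c$ vanishes along the diagonal of $V\times V$, it is zero, and so $N=0$.
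\end{rem}

\subsection{Necessity of the infinitesimal correction}
We now justify Example~\ref{E:intro}.

\begin{pro}\label{P:counter}
Let $L/K$ be purely inseparable of degree $p$, let $E/K$ be an elliptic curve, and let $G=\res_{L/K}(E_L)$. Then $G$ is smooth and geometrically connected, and
\[
\alb_{G_L/L}\cong E_L,\qquad \im_{L/K}\alb_{G_L/L}\cong E,\qquad \alb_{G/K}\cong E^{(p)} .
\]
\end{pro}

\begin{proof}
For a $K$-algebra $R$ we have $G(R)=E(R\otimes_KL)$. The inclusion $R\to R\otimes_KL$ defines $\iota:E\to G$. For an $L$-algebra $R$, the multiplication $R\otimes_KL\to R$ defines $u:G_L\to E_L$, and $u\circ\iota_L=\mathrm{id}$. In this second case $R\otimes_KL\cong R[\epsilon]/(\epsilon^p)$, and $u$ is reduction modulo $\epsilon$. Local \'etale coordinates on $E$ therefore make $u$ a Zariski locally trivial bundle with fiber $\mathbb A^{p-1}$. So $G$ is smooth and geometrically connected, of dimension $p$.

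A morphism $f$ from $G_L$ to a torsor under an abelian variety is constant on the geometric fibers of $u$, as abelian varieties contain no rational curves. Since $G_L$ is reduced, $f=(f\circ\iota_L)\circ u$. This factorization is unique because $u$ has a section. Thus $u$ is the Albanese morphism of $G_L$.

Chow's theorem \cite[Thm.~3.19]{Con} states that $\Hom_K(B,B')=\Hom_L(B_L,B'_L)$ for abelian varieties $B$ and $B'$ over $K$. It follows that $I=E$ and $\lambda=\mathrm{id}$, so that $h(x,y)=u(x)-u(y)$.

We claim that $u$ does not descend to $K$. Let $R$ be a $K$-algebra and $x\in G(R)$. By the definition of $u$, the point $u(x_L)\in E(R\otimes_KL)$ is $x$ itself. If we had $u=(u_0)_L$, this would say that $x=\iota(u_0(x))$. The identity of $G$ would then factor through the curve $E$, which is impossible as $\dim G=p>1$.

Since $h(x,0)=u(x)$, the morphism $h$ does not descend either, and $N\ne0$ by \eqref{E:crit}. By Theorem~\ref{T:B}, $N$ is contained in $\ker F_p$, which has prime order $p$. Hence $N=\ker F_p$, and $\alb_{G/K}\cong E/\ker F_p\cong E^{(p)}$.
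\end{proof}

\begin{rem}
In Example~\ref{E:intro}, the varieties $E$ and $G$ have the same Albanese variety over $L$ and different ones over $K$. So no construction that depends only on $L/K$ and $\alb_{V_L/L}$ can recover $\alb_{V/K}$.
\end{rem}

\begin{rem}
The step that fails in \cite{ACMV} is Proposition~3.5. It asserts that, for a pointed, separated, geometrically integral $K$-scheme $U$ of finite type and an abelian variety $B/K$, every pointed morphism $U_L\to B_L$ descends to $K$. The morphism $u$ is a counterexample. The proof given there extends the morphism to a compactification of $U_L$, and compares the two pull-backs of the extension to $L\otimes_KL$. But that compactification is only defined over $L$, so the two pull-backs need not have the same source.
\end{rem}

\section{The universal property of Albanese varieties}

We finish with the precise form of Theorem C. A $K$-scheme is geometrically reduced if the rings of its affine open subschemes are. This holds for smooth $K$-schemes. It also holds for their cofiltered limits along affine morphisms, because a filtered colimit of reduced rings is reduced.

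\begin{teo}[Geometrically reduced base change]\label{T:C}
Let $S$ be a geometrically reduced $K$-scheme, $P$ a torsor under an abelian scheme $B/S$, and $f:V_S\to P$ an $S$-morphism. There is a unique $S$-morphism $g:T_S\to P$ with $f=g\circ a_S$, and $g$ is equivariant for a unique homomorphism $\phi:A_S\to B$.

Suppose in addition that $v\in V(K)$, that $P=B$, and that $f(v_S)=0$. Then $g$ is a homomorphism, when $T$ is identified with $A$ by means of $a(v)$.
\end{teo}

\begin{proof}
Theorem~\ref{T:A} gives $g$ over each affine open subscheme of $S$, and these morphisms glue by uniqueness. The identity
\[
g(x+\alpha)-g(x)=g(y+\alpha)-g(y),\qquad \alpha\in A,\quad x,y\in T,
\]
holds over every point of $S$. It therefore holds on the reduced scheme $(A\times T\times T)_S$. By descent along $T\to\spec K$, there is a unique morphism $\phi:A_S\to B$ with $g(x+\alpha)=g(x)+\phi(\alpha)$, and this formula shows that $\phi$ is additive. In the pointed case $g(0)=0$, so $g=\phi$.
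\end{proof}

\end{document}
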